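\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Compressed sensing for the nonlinear Calder\'on problem]{Compressed sensing and linear reconstruction for the nonlinear Calder\'on problem from one experiment}
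\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the full nonlinear Calder\'on problem for conductivities that are piecewise constant on a known polyhedral mesh, in any dimension $d\ge2$ and with arbitrary contrast. A constant voltage is applied between two electrodes in generic position, and the response is observed on an arbitrarily small part of the boundary. The main result states that every smooth function of the conductivity with the correct homogeneity can be approximated, uniformly together with its derivatives, by linear functionals of this single datum. As a consequence, all conductivities on $M$ cells that are $s$-sparse in a given orthonormal basis are recovered from $O(s\log(eM/s))$ nonadaptive scalar measurements by convex $\ell^1$ minimization, with no initial guess and with the error bounds of linear compressed sensing. We also obtain a linear reconstruction formula, and show that the mean datum determines the law of a random conductivity. On voxel grids the functionals are constructed explicitly, with a doubly exponential bound on their norms.
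\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Compressed sensing (CS) shows that a vector $x_0\in\R^M$ with at most $s$ nonzero entries is determined by $m\gtrsim s\log(eM/s)$ suitable linear measurements $Ax_0$, and that it can be found by solving the convex problem
\[
\min_{x\in\R^M}\norm{x}_1\quad\text{subject to } Ax=Ax_0 .
\]
The measurements are chosen in advance, and the method tolerates both noise and lack of exact sparsity \cite{CRT,Don,FR}.

In most inverse problems for partial differential equations the data depend nonlinearly on the unknown. The model case is Calder\'on's problem \cite{Cal}, or electrical impedance tomography (EIT), where the conductivity of a body is sought from voltages and currents on its boundary. With such problems in mind, Alberti and Santacesaria \cite{AS21} extended CS to general frames. They deduced that the \emph{linearized} problem, in its Schr\"odinger form and for $d\ge3$, can be solved by $\ell^1$ minimization from a number of measurements proportional to the sparsity, up to logarithms. In \cite{AS19} they expressed the expectation that CS should apply to the nonlinear problem too. The linear theory has since been developed much further \cite{AFST}. The available nonlinear recovery guarantees \cite{Bl,GLS,LMR} assume restricted isometry or coherence conditions together with a control of the nonlinearity. To our knowledge, these have not been verified for the Calder\'on problem with arbitrary contrast.

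Much more is known about identifiability. Piecewise constant conductivities on a known partition depend Lipschitz continuously on the full data \cite{AV}, and finitely many measurements suffice \cite{H19,AS22}. Harrach \cite{H23} proved that the problem is equivalent to a semidefinite program once the number of measurements is large enough; this number is not related to sparsity. Alberti, Poletti, Sanna and Santacesaria \cite{APSS} showed that $2s+1$ random scalar measurements identify $s$-sparse conductivities whenever the full data do. They list globally convergent and noise-robust sparse reconstruction as an open direction \cite[\S1.5]{APSS}. Very recently, one random current was shown to determine all piecewise polynomial conductivities \cite{H26} and, for $d\ge3$, all members of a finite dimensional class of $W^{2,\infty}$ conductivities, with Lipschitz stability on compact subsets of manifolds \cite{ASS}. These last three works rest on dimension counts, and do not give a reconstruction method.

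In this paper we prove a CS theorem for the nonlinear problem. It follows from a general statement, Theorem~\ref{thm:main}. Let $h_\gamma$ be the current density produced on a small boundary patch $\Gamma$ by one two-electrode experiment on a body with piecewise constant conductivity $\gamma$. Then, for \emph{every} smooth function $\Phi$ that is homogeneous of degree one, there is a weight $\psi$ such that
\[
\int_\Gamma h_\gamma\,\psi\approx\Phi(\gamma)\qquad\text{for all admissible $\gamma$ simultaneously},
\]
with any prescribed accuracy in any $C^k$ norm. There is no reference conductivity and no smallness assumption. If $\Phi$ is chosen linear, the nonlinearity disappears from the measurements up to an arbitrarily small error. We obtain in this way sparse recovery by convex minimization from $O(s\log(eM/s))$ measurements (Theorem~\ref{thm:cs}), as well as a reconstruction formula that is linear in the data. It also follows that the mean of $h_\gamma$ determines the law of a random conductivity. By contrast, for general random potentials the mean Dirichlet-to-Neumann map does not even determine the mean potential \cite{Car}.

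The ill-posedness of EIT reappears in the size of the weights. Unlike the Gaussian test functions of \cite{APSS}, they are designed for the mesh, and they may be very large. On an $n\times\dots\times n$ grid we construct them with norms that are doubly exponential in a power of $n$ (Theorem~\ref{thm:grid}). We show that growth of this type is unavoidable for general $\Phi$, but we do not know whether it is unavoidable for linear $\Phi$. Our results therefore concern the number of measurements and the convexity of the recovery, and we make no claim of numerical practicality.

The proof uses analytic continuation by reflection, a classical tool for polyhedral inverse problems with one measurement \cite{FI,AR}. The new observation is that the rim of an electrode singles out one of the many reflected copies of the potential. This implies that the distributions in the variable $\gamma$ which annihilate the data can be multiplied by functions of $\gamma$. The use of multipliers of an annihilator is borrowed from de Branges' proof of the Stone--Weierstrass theorem \cite{dB}. A different application of that theorem to the Calder\'on problem, in the space variable, is given in \cite{LS}.

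The paper is organized as follows. Section~\ref{sec:ass} describes the experiment and the genericity assumption. The main results are stated in Section~\ref{sec:main}, where the CS theorem is derived, and Section~\ref{sec:app} presents three applications. Theorems~\ref{thm:main} and~\ref{thm:grid} are proved in Sections~\ref{sec:proof} and~\ref{sec:grid}. The Appendix shows that the assumption holds for almost every electrode.

\section{Main assumptions}\label{sec:ass}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. We assume that $\overline\Omega=\overline{T_1}\cup\dots\cup\overline{T_M}$, where $M\ge 2$ and the \emph{cells} $T_j\subseteq\Omega$ are known, pairwise disjoint, open convex polytopes. Their faces of dimension $d-1$ are called \emph{facets}. Let $\cH\subseteq L^2(\Omega)$ be the space of real functions that are constant on each cell. We identify $\gamma\in\cH$ with the vector $(\gamma_j)_j$ of its values, and also write $\gamma_T$ for its value on the cell $T$. For an arbitrary $\kappa>1$, the set of admissible conductivities is
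\[
X=\{\gamma\in\cH:\kappa^{-1}\le\gamma_j\le\kappa,\ j=1,\dots,M\}.
\]

The \emph{electrodes} $E_0,E_1\subset\partial\Omega$ are two disjoint closed $(d-1)$-dimensional balls, near each of which $\partial\Omega$ is flat. Their relative boundaries are called \emph{rims}. For $\gamma\in(0,\infty)^M$, let $u_\gamma\in H^1(\Omega)$ be the weak solution of
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
\operatorname{div}(\gamma\nabla u_\gamma)=0&\text{in }\Omega,\\
u_\gamma=i&\text{on }E_i,\quad i=0,1,\\
\gamma\partial_\nu u_\gamma=0&\text{on }\partial\Omega\setminus(E_0\cup E_1).
\end{array}\right.
\end{equation}
This is the shunt model for an insulated body connected to a battery \cite{SCI}, and it is the only experiment that we use.

Let $\Sigma_0$ be the union of all faces of the cells of dimension at most $d-2$, and let $\Sigma$ be the union of $\Sigma_0$ and the two rims. Near a point $z\in\partial T\setminus\Sigma$, a cell $T$ is a half-ball. Hence either $z\in\partial\Omega$, or the opposite half-ball belongs to another cell $T'$. In the second case we say that $z$ lies on an \emph{interface}, and that $T$ and $T'$ are \emph{adjacent}.

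The observations are taken on an open $(d-1)$-dimensional ball $\Gamma\subset\partial\Omega$ with $\overline\Gamma\cap\Sigma=\emptyset$. Every nonempty open subset of $\partial\Omega$ contains such a ball.

\begin{definition}
If $\Gamma$ lies in an electrode, the \emph{datum} is the current density $h_\gamma=\gamma\partial_\nu u_\gamma|_\Gamma$, and we set $\alpha=1$. Otherwise it is the voltage $h_\gamma=u_\gamma|_\Gamma$, and we set $\alpha=0$. The \emph{measurement} with \emph{weight} $\psi\in L^2(\Gamma)$ is
\[
U_\psi(\gamma)=\int_\Gamma h_\gamma\,\psi .
\]
\end{definition}

Since $u_{t\gamma}=u_\gamma$ for $t>0$, every $U_\psi$ is positively homogeneous of degree $\alpha$. Symmetries may impose further restrictions.

\begin{example}
Let $\Omega=(-1,1)\times(0,1)$ be divided into two unit squares $T_1$ and $T_2$, exchanged by the reflection $R$. Suppose that $E_0,\Gamma\subset\partial T_1$ and $E_1=RE_0$. Let $v$ be harmonic in $T_1$, equal to $0$ on $E_0$ and to $1$ on the interface, with $\partial_\nu v=0$ elsewhere. Setting $\theta=\gamma_2/(\gamma_1+\gamma_2)$, we have $u_\gamma=\theta v$ in $T_1$ and $u_\gamma=1-(1-\theta)v\circ R$ in $T_2$. Thus all measurements are multiples of one function of $\gamma$.
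\end{example}

Our only hypothesis excludes such coincidences. Let $G$ be the countable group of isometries of $\R^d$ generated by the reflections in the hyperplanes spanned by the facets, and let $R_0\in G$ be the reflection in the hyperplane containing $E_0$.

\begin{hypothesis}\label{hp}
There is a point $p\notin\Sigma_0$ on the rim of $E_0$ such that $gp\notin\Sigma$ for every $g\in G\setminus\{\id,R_0\}$.
\end{hypothesis}

\begin{remark}\label{rem:generic}
For every mesh and every $E_1$, the hypothesis holds for almost every choice of the centre and radius of $E_0$ (Lemma~\ref{lem:generic}). Hence the same electrodes can serve for countably many meshes, such as all dyadic subdivisions of a cube.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Density of the measurements}

Our main theorem says that homogeneity is the only constraint on what can be measured.

\begin{theorem}\label{thm:main}
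Let Hypothesis~\ref{hp} be satisfied. Let $k\ge0$ be an integer and let $\Phi\in C^k((0,\infty)^M)$ be positively homogeneous of degree $\alpha$. Then for every $\epsilon>0$ there is $\psi\in C^\infty_c(\Gamma)$ such that
\[
\norm{U_\psi-\Phi}_{C^k(X)}\le\epsilon .
\]
\end{theorem}

The weight depends on the geometry and on $\kappa$, $\Phi$, $k$ and $\epsilon$. It does not depend on the unknown conductivity, so it can be fixed before the experiment.

\subsection{Sparse recovery}

Let $D\colon\cH\to\R^M$ be the analysis operator of an arbitrary orthonormal basis of $\cH$. The main example is the Haar wavelet basis on a dyadic grid. For $x\in\R^M$ we write $\sigma_s(x)=\min\{\norm{x-z}_1:|\operatorname{supp}z|\le s\}$.

\begin{theorem}\label{thm:cs}
There are universal constants $C,C',C''>0$ with the following property. Let Hypothesis~\ref{hp} be satisfied and let $\alpha=1$. Take an integer $1\le s\le M/2$, $\omega\ge1$, $\epsilon\in(0,\frac12]$ and
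\[
m\ge C\bigl(s\log(eM/s)+\omega\bigr).
\]
Let $A\in\R^{m\times M}$ have independent centred Gaussian entries of variance $1/m$. With probability at least $1-e^{-\omega}$, there are weights $\psi_1,\dots,\psi_m\in C_c^\infty(\Gamma)$ such that the following holds for $U=(U_{\psi_1},\dots,U_{\psi_m})$.

Let $\gamma^\dagger\in X$ and $\eta\in\R^m$ be arbitrary, and let $\zeta=U(\gamma^\dagger)+\eta$. For $k\ge1$, let $\gamma^{(k)}$ be a solution of the convex problem
\begin{equation}\label{eq:l1}
\min_{\gamma\in X}\ \norm{D\gamma}_1+C'\sqrt s\,\norm{AD\gamma-\zeta_k}_2,
\end{equation}
where $\zeta_1=\zeta$ and $\zeta_{k+1}=\zeta-U(\gamma^{(k)})+AD\gamma^{(k)}$. Then
\[
\norm{\gamma^{(k)}-\gamma^\dagger}_{L^2(\Omega)}\le C''\Bigl(\frac{\sigma_s(D\gamma^\dagger)}{\sqrt s}+\norm{\eta}_2\Bigr)+\epsilon^k .
\]
\end{theorem}

\begin{remark}
The first step is a single second-order cone program. It uses no initial guess, no knowledge of the noise level and no solution of \eqref{eq:pde}, and it already attains the bound of linear CS up to $\epsilon$. Each further step requires one forward solution. If $D\gamma^\dagger$ is $s$-sparse and $\eta=0$, the iterates converge geometrically to $\gamma^\dagger$. For voltage data the theorem holds with $X$ replaced by $X\cap\{\gamma_1=1\}$: it is enough to approximate $AD\gamma/\gamma_1$ in the proof.
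\end{remark}

\begin{remark}\label{rem:noise}
The vector $\eta$ is the error in the $m$ measurements. An error $e\in L^2(\Gamma)$ in the datum gives $|\eta_i|\le\norm{\psi_i}_{L^2(\Gamma)}\norm{e}_{L^2(\Gamma)}$, and modelling errors are amplified by the weights as well. This is consistent with the exponential growth of the Lipschitz constant under refinement of the mesh, which occurs even with full data \cite{Ro}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
With the stated probability, the restricted isometry constant of $A$ of order $2s$ is at most $\frac12$ \cite[Theorem~9.2]{FR}. By \cite[Theorems~6.13 and~4.25]{FR}, there are then universal constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:nsp}
\norm{z-x}_2\le\frac{C_1}{\sqrt s}\bigl(\norm z_1-\norm x_1+2\sigma_s(x)\bigr)+C_2\norm{A(z-x)}_2,\qquad x,z\in\R^M .
\end{equation}
Set $C'=C_2/C_1$. We apply Theorem~\ref{thm:main}, in the $C^1$ norm, to each component of $\gamma\mapsto AD\gamma$. Since $X$ is convex, we obtain weights for which the supremum and the Lipschitz constant of $N=U-AD\colon X\to\R^m$ are at most $\epsilon/(2C_2)$.

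Let $x=D\gamma^\dagger$, $z=D\gamma^{(k)}$ and $e_k=\norm{z-x}_2=\norm{\gamma^{(k)}-\gamma^\dagger}_{L^2(\Omega)}$. By minimality,
\[
\norm z_1-\norm x_1\le C'\sqrt s\,\bigl(\norm{Ax-\zeta_k}_2-\norm{Az-\zeta_k}_2\bigr),
\]
so \eqref{eq:nsp} gives $e_k\le2C_1\sigma_s(x)/\sqrt s+2C_2\norm{Ax-\zeta_k}_2$. Moreover,
\[
\zeta_1-Ax=N(\gamma^\dagger)+\eta,\qquad \zeta_{k+1}-Ax=N(\gamma^\dagger)-N(\gamma^{(k)})+\eta .
\]
With $\Delta=2C_1\sigma_s(x)/\sqrt s+2C_2\norm\eta_2$ we find $e_1\le\Delta+\epsilon$ and $e_{k+1}\le\Delta+\epsilon e_k$. By induction, $e_k\le2\Delta+\epsilon^k$.
\end{proof}

\subsection{Explicit weights on voxel grids}\label{sub:grid}

Theorem~\ref{thm:main} is proved by duality. On a grid we can give a direct construction. Let $n\ge3$ and let $\Omega=(0,n)^d$ be divided into unit cubes, or \emph{voxels}, indexed by $b\in\{1,\dots,n\}^d$. We fix electrodes $E_0,E_1\subset(0,1)^{d-1}\times\{0\}$ and a ball $\Gamma\subset E_0$ as in Section~\ref{sec:ass}, all independent of $n$. Here and in Section~\ref{sec:grid}, the letters $c$ and $C$ denote positive constants depending only on $d$, $\kappa$, $E_0$, $E_1$ and $\Gamma$. We assume that the conductivity is known next to the boundary, and set
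\[
X_n=\{\gamma\in X:\gamma_b=1\text{ for every voxel $b$ touching }\partial\Omega\}.
\]
We use the norm $\norm f_{C^1(X_n)}=\sup|f|+\max_b\sup|\partial_bf|$, where $\partial_b=\partial/\partial\gamma_b$ and $b$ runs over the interior voxels.

\begin{theorem}\label{thm:grid}
For every voxel $v$ and every $\epsilon\in(0,\frac12]$ there is $\psi_v\in L^2(\Gamma)$ such that
\[
\norm{U_{\psi_v}-\gamma_v}_{C^1(X_n)}\le\epsilon,\qquad
\norm{\psi_v}_{L^2(\Gamma)}\le\exp\exp\bigl(Cn^2\log^2(n/\epsilon)\bigr).
\]
\end{theorem}

The weight $\psi_v$ is an explicit finite combination of solutions of linear Tikhonov problems for the Laplace equation. A restricted isometry satisfies $\norm A\le C\sqrt M$. Hence, by taking linear combinations, Theorem~\ref{thm:cs} holds on $X_n$ with weights in $L^2(\Gamma)$ that obey a bound of the same form.

For polynomial $\Phi$, doubly exponential weights are necessary. Let $I$ be the set of the $(n-2)^d$ interior voxels, and let $t_b$ be the image of $\gamma_b$ under the increasing affine map of $[\kappa^{-1},\kappa]$ onto $[-1,1]$.

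\begin{proposition}
Let $K\ge1$. Suppose that for every $J\subseteq I$ there is $\psi$ with $\norm\psi_{L^2(\Gamma)}\le K$ and $|U_\psi-\prod_{b\in J}t_b|\le\frac14$ on $X_n$. Then $1+\log K\ge c\,2^{|I|/(d-1)}$.
\end{proposition}

\begin{proof}
We have $0\le u_\gamma\le1$, and $u_\gamma$ extends across the interior of $E_0$ by odd reflection. So the functions $h_\gamma$ are holomorphic and uniformly bounded in a fixed complex neighbourhood of $\overline\Gamma$. By Bernstein's approximation theorem, their distance in $L^2(\Gamma)$ from the polynomials of degree at most $q$ is at most $Ce^{-cq}$. Take $q\le C(1+\log K)$ such that this distance is at most $1/(4K)$. Replacing $\psi$ by its projection onto these polynomials changes $U_\psi$ by at most $\frac14$. Hence each of the $2^{|I|}$ monomials lies within $\frac12$ of a fixed space $V$ of functions on $X_n$, with $\dim V\le(q+1)^{d-1}$. The monomials are orthonormal for the uniform probability on the vertices of $X_n$. Summing the squared norms of their projections onto $V$ gives $\dim V\ge\frac34 2^{|I|}$.
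\end{proof}

\section{Applications}\label{sec:app}

Throughout this section Hypothesis~\ref{hp} is in force.

\subsection{A linear reconstruction formula}

Without sparsity, $M$ measurements suffice for $M$ unknowns, and they give the unknowns directly.

\begin{cor}
Let $\alpha=1$ and $\epsilon\in(0,\frac12]$. There are $\psi_1,\dots,\psi_M\in C_c^\infty(\Gamma)$ such that
\[
\Bigl|\gamma_j-\int_\Gamma h_\gamma\,\psi_j\Bigr|\le\epsilon,\qquad\gamma\in X,\quad j=1,\dots,M,
\]
and such that $U=(U_{\psi_j})_j$ has the following two properties.
\begin{enumerate}
\item The map $U-\id$ is $\epsilon$-Lipschitz on $X\subset\R^M$.
\item For every $\zeta\in[-2\kappa,2\kappa]^M$, the misfit $\gamma\mapsto\norm{U(\gamma)-\zeta}_2^2$ is strongly convex on $X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we can make $U$ arbitrarily close to the identity in $C^2(X)$. The Hessian of the misfit is then uniformly close to twice the identity matrix.
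\end{proof}

In the same way, the experiment reproduces any finite family of linear functionals of $\gamma$, for instance the Fourier samples considered in \cite{AS21}.

\subsection{A number of measurements independent of the mesh}

For linear measurements, an error bound of the form $C\sigma_s/\sqrt s$ requires the logarithmic factor of Theorem~\ref{thm:cs} \cite[Chapter~11]{FR}. A nonlinear choice of $\Phi$ removes this factor, at the cost of a nonconvex decoder.

\begin{cor}
Let $\alpha=1$, $1\le s\le M/4$ and $\epsilon>0$. There are $4s$ weights whose exact measurements determine every $\gamma\in X$ up to an error in $L^2(\Omega)$ of at most $\sqrt{2/s}\,\sigma_s(D\gamma)+\epsilon$.
\end{cor}

\begin{proof}
For $x\in\R^M$, let $\theta$ be the $(2s+1)$-th largest of the numbers $|x_j|$, and set $\Theta(x)_j=\operatorname{sgn}(x_j)(|x_j|-\theta)_+$. The map $\Theta$ is continuous and homogeneous of degree one, and its values are $2s$-sparse. Since $\theta\le\sigma_s(x)/s$, we have
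\[
\norm{x-\Theta(x)}_2^2\le s\theta^2+\theta\sigma_s(x)\le2\sigma_s(x)^2/s .
\]
Let $V\in\R^{4s\times M}$ be a Vandermonde matrix with distinct nodes, scaled so that $\norm{Vz}_2\ge\norm z_2$ for all $4s$-sparse $z$. By Theorem~\ref{thm:main} there are weights with $\norm{U(\gamma)-V\Theta(D\gamma)}_2\le\epsilon/2$ on $X$. A $2s$-sparse minimizer $z$ of $\norm{Vz-U(\gamma)}_2$ then satisfies $\norm{z-\Theta(D\gamma)}_2\le\epsilon$, and we return $D^{-1}z$.
\end{proof}

\subsection{Random conductivities}

Suppose that the conductivity fluctuates and that only the average of the datum is recorded.

\begin{cor}
Let $\gamma$ and $\gamma'$ be random elements of $X\cap\{\gamma_1=1\}$. If $\mathbb E h_\gamma=\mathbb E h_{\gamma'}$ on $\Gamma$, then $\gamma$ and $\gamma'$ have the same law.
\end{cor}

\begin{proof}
We have $\mathbb EU_\psi(\gamma)=\mathbb EU_\psi(\gamma')$ for every $\psi$. Theorem~\ref{thm:main}, applied to $\gamma_1^\alpha P(\gamma/\gamma_1)$, gives $\mathbb EP(\gamma)=\mathbb EP(\gamma')$ for every polynomial $P$. Both laws have compact support, so they coincide.
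\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We number the cells so that $p\in\partial T_1$. By homogeneity we may work on
\[
\cP=\{\gamma\in(0,\infty)^M:\gamma_1=1\},
\]
which we regard as an open subset of $\R^{M-1}$. The dual of the Fr\'echet space $C^\infty(\cP)$ is the space $\cE'$ of compactly supported distributions on $\cP$. We shall prove that no nonzero $\mu\in\cE'$ annihilates all the measurements. The pairing $\langle\mu,\cdot\rangle$ always acts in the variable $\gamma$.

\subsection{Reflections}

A \emph{harmonic family} on an open set $O\subseteq\R^d$ is a function $w\in C^\infty(\cP\times O)$ that is harmonic in the second variable. In this case $\langle\mu,w\rangle$ is harmonic in $O$ for every $\mu\in\cE'$. By interior estimates, a smooth map $\cP\to L^2(O)$ with harmonic values is a harmonic family. The bilinear form of \eqref{eq:pde} is coercive and linear in $\gamma$, so $\gamma\mapsto u_\gamma\in H^1(\Omega)$ is smooth. Hence $u_\gamma$ is a harmonic family on each cell.

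\begin{lemma}\label{lem:refl}
Let $T$ be a cell, $z\in\partial T\setminus\Sigma$, and $R$ be the reflection in the facet of $T$ containing $z$. On a small ball $B$ centred at $z$, the restriction of $u_\gamma$ to $B\cap T$ extends to a harmonic family. For $x\in B\setminus\overline T$, the extension equals
\[
\begin{cases}
u_\gamma(Rx)&\text{if }z\in\partial\Omega\setminus(E_0\cup E_1),\\
2i-u_\gamma(Rx)&\text{if }z\in E_i,\\
r\,u_\gamma(Rx)+(1-r)\,u_\gamma(x)&\text{if $z$ lies on an interface with $T'$},
\end{cases}
\]
where
\[
r=r(T,T')=\frac{\gamma_T-\gamma_{T'}}{\gamma_T+\gamma_{T'}}\in(-1,1).
\]
\end{lemma}

\begin{proof}
The first two cases are the Schwarz reflection principle. In the third case, consider on $B\cap T$ the harmonic functions
\[
v_+=\gamma_Tu_\gamma+\gamma_{T'}u_\gamma\circ R,\qquad v_-=u_\gamma-u_\gamma\circ R .
\]
By the transmission conditions, $\partial_\nu v_+=0$ and $v_-=0$ on the interface, in the weak sense. So the even extension of $v_+$ and the odd extension of $v_-$ are harmonic in $B$. The formula follows from $(\gamma_T+\gamma_{T'})u_\gamma=v_++\gamma_{T'}v_-$.
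\end{proof}

\subsection{Continuation along segments}

A \emph{wall} is the image under an element of $G$ of the hyperplane spanned by a facet. There are countably many walls, and a point lying on none of them is called \emph{regular}. Let $Z$ be the union of $G\Sigma$ and of all intersections of two distinct walls. This set is $G$-invariant, contains no regular point, and is a countable union of manifolds of dimension at most $d-2$. Cones over $Z$ are therefore null sets, so that
\begin{equation}\label{eq:avoid}
\text{for every $y\in\R^d$ and almost every $x\in\R^d$, the segment $(y,x]$ misses $Z$.}
\end{equation}

An \emph{expansion} near a point $x_0$ is a finite formal sum
\begin{equation}\label{eq:exp}
w(\gamma,x)=c(\gamma)+\sum_{g\in G}c_g(\gamma)\,u_\gamma(gx),\qquad c,c_g\in C^\infty(\cP),
\end{equation}
such that $gx_0$ lies in a cell for every $g$ that occurs. It defines a harmonic family near $x_0$. We call $c_{\id}$ its \emph{leading coefficient}.

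Let $x(t)$, $0\le t\le1$, be a segment with $x(0)=x_0$ and $x(t)\notin Z$ for $t<1$. We continue \eqref{eq:exp} along it by the following rule. A term $u_\gamma(gx)$ is kept as long as $gx(t)$ stays in its cell. If $gx(t)$ reaches the boundary of the cell at a time $t<1$, it does so outside $\Sigma$, and it crosses a facet transversally. We then replace the term by its extension from Lemma~\ref{lem:refl}. This produces a term with the isometry $Rg$, possibly a term with the isometry $g$, and possibly a constant. For slightly later times, the arguments of the new terms lie in cells again.

\begin{lemma}\label{lem:finite}
Only finitely many replacements occur for $t\in[0,1)$.
\end{lemma}

\begin{proof}
Otherwise, by K\"onig's lemma, some term has an infinite line of descendants. Let $g_1,g_2,\dots$ be their isometries, and $t_1<t_2<\dots$ be the times at which they are replaced, with limit $t_*\le1$. The point $z_j=g_jx(t_j)$ lies on a closed facet $F_j$ with reflection $R_j$, and $g_{j+1}\in\{g_j,R_jg_j\}$. Since $g_{j+1}x(t_j)=z_j$, we have $|z_{j+1}-z_j|=|x(t_{j+1})-x(t_j)|$. Hence $z_j$ converges to a point $z$.

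There are finitely many facets, so for large $j$ we have $z\in F_j$ and $R_jz=z$. Thus $|g_jx(t_*)-z|$ is eventually constant. It is bounded by $|x(t_*)-x(t_j)|+|z_j-z|$, so it is eventually zero. For large $j$ the line $g_jx(\cdot)$ then meets $F_j$ at the two distinct times $t_j$ and $t_*$, which contradicts transversality.
\end{proof}

The rule therefore gives an analytic continuation of $w$, as a harmonic family, along $x(t)$, $0\le t<1$. If $\langle\mu,w\rangle=0$ near $x_0$, this identity is preserved by the continuation.

\subsection{Transport to the rim}

We introduce the space
\[
\cN=\{\mu\in\cE':\langle\mu,u_\gamma(x)\rangle=0\text{ for all }x\in T_1\}.
\]
A \emph{chain} is a sequence of cells $T^0,\dots,T^k$, $k\ge0$, such that $T^k=T_1$ and consecutive cells are adjacent. We write $r_j=r(T^{j-1},T^j)$. Since $\Omega\setminus\Sigma$ is connected, every cell is the first element of some chain.

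The next result is the key step. It extracts the leading coefficient from an expansion, whatever the other terms are.

\begin{proposition}\label{prop:transport}
Let $T^0,\dots,T^k$ be a chain, and let $w$ be an expansion near a regular point $x_0\in T^0$, with leading coefficient $a$. Let $\rho_1,\dots,\rho_k\in C^\infty(\cP)$, and let $\cM\subseteq\cE'$ be a subspace such that $\rho_j\cM\subseteq\cM$ for all $j$, and $\langle\mu,w\rangle=0$ near $x_0$ for all $\mu\in\cM$. Then there is $\tilde a\in C^\infty(\cP)$ such that $\tilde a\cM\subseteq\cN$ and
\begin{equation}\label{eq:tildea}
\tilde a(\gamma)=a(\gamma)\prod_{j=1}^k\bigl(1-r_j(\gamma)\bigr)\qquad\text{whenever $\rho_j(\gamma)=r_j(\gamma)$ for all $j$.}
\end{equation}
\end{proposition}

\begin{proof}
Take a polygonal path from $x_0$ to $p$, with at least one intermediate vertex, which visits $T^0,\dots,T^k$ in this order and passes from one cell to the next transversally through an interface. By \eqref{eq:avoid}, after perturbing the intermediate vertices one at a time, we may assume that they are regular and that the path meets $Z$ only at its endpoint $p$. We continue $w$ along the path, and modify it at each of the $k$ crossings.

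\emph{Step 1: the leading coefficient.} Consider a replacement of a term with isometry $g$, taking place when the path is at the point $y$. The reflection $R$ involved fixes $gy$. The leading coefficient is affected only if $g=\id$ or $Rg=\id$, and in both cases $y=gy$ lies on a facet. Hence this coefficient changes only at the $k$ crossings.

Let $y$ be the $j$-th crossing, and $R$ be the reflection in the corresponding interface. On a small ball $B$ centred at $y$, the continuation of $w$ is a harmonic family annihilated by $\cM$. Since only one wall passes through $y$, the expansion valid just before the crossing holds on the whole half-ball $B\cap T^{j-1}$. Let $a'$ and $b'$ be the coefficients of $u_\gamma(x)$ and $u_\gamma(Rx)$ in this expansion. By Lemma~\ref{lem:refl} and the identity $r(T^j,T^{j-1})=-r_j$, the expansion of $w$ on $B\cap T^j$ has leading coefficient $(1-r_j)a'-r_jb'$.

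The family $w\circ R$ is also annihilated by $\cM$. On $B\cap T^j$ it has the expansion obtained by composing the one on $B\cap T^{j-1}$ with $R$, whose leading coefficient is $b'$. We now replace $w$ by
\[
w+\rho_j\,w\circ R .
\]
This family is annihilated by $\cM$ because $\rho_j\cM\subseteq\cM$, and its leading coefficient on $B\cap T^j$ is
\[
(1-r_j)\,a'+(\rho_j-r_j)\,b' .
\]
We then resume the continuation. By Lemma~\ref{lem:finite}, on a final portion of the path we arrive at a single expansion \eqref{eq:exp} annihilated by $\cM$. Its leading coefficient $\tilde a$ satisfies \eqref{eq:tildea}.

\emph{Step 2: the rim.} Consider a term $u_\gamma(gx)$ of the final expansion with $g\ne\id$. We have $g\neq R_0$, because $R_0$ maps the points of $T_1$ near $p$ outside $\Omega$. By Hypothesis~\ref{hp}, $gp\notin\Sigma$. So either $gp$ lies in a cell or Lemma~\ref{lem:refl} applies at $gp$, and in both cases the term extends to a harmonic family on a full ball centred at $p$.

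Let $\mu\in\cM$ and $v=\langle\mu,\tilde a\,u_\gamma\rangle$ in $T_1$. Since $\langle\mu,w\rangle=0$, it follows that $v$ extends harmonically from the half-ball $B\cap T_1$ to a small ball $B$ centred at $p$. On the flat disc $B\cap\partial\Omega$ we have $v=0$ in the interior of $E_0$, and $\partial_\nu v=0$ outside $E_0$. Both sets are nonempty and open in the disc. By analyticity, $v=\partial_\nu v=0$ on the whole disc. Hence $v=0$ in $T_1$, that is, $\tilde a\mu\in\cN$.
\end{proof}

\subsection{The algebra of multipliers}

\begin{proposition}\label{prop:zero}
We have $\cN=\{0\}$.
\end{proposition}

\begin{proof}
The set
\[
\cB=\{b\in C^\infty(\cP):b\,\cN\subseteq\cN\}
\]
is a closed subalgebra of $C^\infty(\cP)$ containing the constants. If $b\in\cB$ takes values in an open interval $I$ and $f\in C^\infty(I)$, then $f\circ b\in\cB$, because polynomials are dense in $C^\infty(I)$. In particular, $\cB$ contains the reciprocals of its positive elements.

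Call a cell $T$ \emph{good} if $\langle\mu,u_\gamma\rangle=0$ in $T$ for all $\mu\in\cN$, and there is a chain $T=T^0,\dots,T^k$ such that all the coordinate functions $\gamma_{T^j}$ belong to $\cB$. The cell $T_1$ is good, since $\gamma_1=1$. We claim that a cell $T'$ adjacent to a good cell $T$ is good.

Let $r=r(T,T')$, and let $B$ and $R$ be as in Lemma~\ref{lem:refl} at a point of the interface. Every $\mu\in\cN$ annihilates $u_\gamma$ in $T$, hence also its extension to $B$. Composing with $R$, we obtain
\begin{equation}\label{eq:interface}
\bigl\langle\mu,\ r\,u_\gamma(x)+(1-r)\,u_\gamma(Rx)\bigr\rangle=0,\qquad x\in B\cap T,\quad\mu\in\cN .
\end{equation}
This is an expansion with leading coefficient $r$. The functions $r_j$ of the chain of $T$ belong to $\cB$, so Proposition~\ref{prop:transport} applies with $\cM=\cN$ and $\rho_j=r_j$. It gives $r\prod_j(1-r_j)\in\cB$. Therefore $r\in\cB$, and
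\[
\gamma_{T'}=\gamma_T\,\frac{1-r}{1+r}\in\cB .
\]
Next, for $\mu\in\cN$ we apply \eqref{eq:interface} to $(1-r)^{-1}\mu\in\cN$. The first term gives zero, since $r(1-r)^{-1}\mu\in\cN$ and $T$ is good. Thus $\langle\mu,u_\gamma\rangle=0$ in $B\cap T'$, and hence in $T'$. This proves the claim.

It follows that all cells are good. So $\cB$ contains all polynomials, and $\cB=C^\infty(\cP)$. Fix $x\in T_1$. By the strong maximum principle, $u_\gamma(x)>0$ for every $\gamma$. For $\mu\in\cN$ and $\varphi\in C^\infty(\cP)$, the function $b=\varphi/u_\gamma(x)$ lies in $\cB$, so that $\langle\mu,\varphi\rangle=\langle b\mu,u_\gamma(x)\rangle=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mu\in\cE'$ annihilate $U_\psi$ for every $\psi\in C_c^\infty(\Gamma)$. Then $\langle\mu,h_\gamma\rangle=0$ on $\Gamma$. Let $T$ be the cell bordering $\Gamma$. Set $w=\gamma_T(u_\gamma-i)$ if $\Gamma\subset E_i$, and $w=u_\gamma$ if $\Gamma$ is insulated. In both cases the harmonic function $\langle\mu,w\rangle$ has zero Cauchy data on $\Gamma$, so it vanishes in $T$. Moreover, $w$ is an expansion with positive leading coefficient.

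Fix $\gamma^0\in\cP$ and a chain starting at $T$. We apply Proposition~\ref{prop:transport} with $\cM=\R\mu$ and with the \emph{constants} $\rho_j=r_j(\gamma^0)$. By Proposition~\ref{prop:zero} we get $\tilde a\mu=0$, and by \eqref{eq:tildea} we have $\tilde a(\gamma^0)>0$. So $\mu$ vanishes near $\gamma^0$. As $\gamma^0$ is arbitrary, $\mu=0$.

By the Hahn--Banach theorem, the space $\{U_\psi:\psi\in C_c^\infty(\Gamma)\}$ is dense in $C^\infty(\cP)$, and hence in $C^k(\cP)$. Finally, $f=U_\psi-\Phi$ satisfies $f(\gamma)=\gamma_1^\alpha f(\gamma/\gamma_1)$. Its norm in $C^k(X)$ is therefore controlled by its $C^k$ norm on a fixed compact subset of $\cP$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:grid}}\label{sec:grid}

We use the setting of \S\ref{sub:grid}. On a grid, the reflections of Section~\ref{sec:proof} are described by finitely many matrices. We first show that certain entries of their products can be measured, and then express $\gamma_v$ in terms of these entries.

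\subsection{Folding}

Let $Q=(0,1)^d$ be the voxel with index $o=(1,\dots,1)$. For each voxel $b$, let $\pi_b$ be the isometry of $Q$ onto it given by $(\pi_bx)_i=b_i-1+x_i$ if $b_i$ is odd, and $(\pi_bx)_i=b_i-x_i$ if $b_i$ is even. The \emph{folded potential} is
\[
\bu=(u_\gamma\circ\pi_b)_b\colon Q\to\R^M .
\]
We denote the canonical basis of $\R^M$ by $\{e_b\}_b$, and set $\norm\xi_\gamma^2=\sum_b\gamma_b\xi_b^2$.

A facet $F$ of $Q$ divides the voxels into pairs $\{b,b'\}$ with $\pi_bF=\pi_{b'}F$ and singletons $\{b\}$ with $\pi_bF\subset\partial\Omega$. Let $P_F$ be the matrix that replaces both entries of each pair by $(\gamma_b\xi_b+\gamma_{b'}\xi_{b'})/(\gamma_b+\gamma_{b'})$ and leaves the other entries unchanged. It is an orthogonal projection for $\norm\cdot_\gamma$. The \emph{letters} are the $2d+1$ matrices
\[
S_F=2P_F-\id,\qquad S'=S_{F_0}-2e_oe_o^T,
\]
where $F_0$ is the facet $\{x_d=0\}$, for which $o$ is a singleton. A \emph{word} is a product of letters. The letters are isometries for $\norm\cdot_\gamma$, so a word $W$ of length at most $L$ satisfies
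\begin{equation}\label{eq:word}
\norm W\le\kappa,\qquad\norm{\partial_bW}\le CL .
\end{equation}

To each letter we attach a \emph{window}. For $S_F$ it is a fixed open ball in the relative interior of $F$, disjoint from the electrodes, and for $S'$ it is the interior of $E_0$. The interior of $E_1$ is one further window. Let $Y$ be a window in the facet $F$, with reflection $R_F$. We say that two harmonic functions $w,w'$ on $Q$ are \emph{joined through} $Y$ if the function equal to $w$ in $Q$ and to $w'\circ R_F$ in $R_FQ$ extends harmonically to $Q\cup Y\cup R_FQ$. By Lemma~\ref{lem:refl}, for every row vector $\xi$:
\begin{itemize}
\item $\xi\bu$ and $\xi S\bu$ are joined through the window of $S$, for every letter $S$;
\item $\xi\bu$ and $\xi S'\bu+2\xi e_o$ are joined through the interior of $E_1$.
\end{itemize}

\subsection{Measuring words}

Given windows $Y_1,\dots,Y_L$, $L\ge1$, let $\cC$ be the space of tuples $w=(w_0,\dots,w_L)$ of harmonic functions in $L^2(Q)$ such that $w_0$ and $-w_0$ are joined through the interior of $E_0$, and $w_{k-1}$ and $w_k$ are joined through $Y_k$ for all $k$. This is a closed subspace of $L^2(Q)^{L+1}$, and it does not depend on $\gamma$ or $n$. Let $z$ be the centre of $Q$.

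\begin{lemma}\label{lem:cont}
For every $\delta\in(0,\frac12]$ there is $\psi\in L^2(\Gamma)$ with $\norm\psi_{L^2(\Gamma)}\le\delta^{-C^L}$ and
\[
\Bigl|w_L(z)-\int_\Gamma\psi\,\partial_\nu w_0\Bigr|\le\delta\norm w,\qquad w\in\cC .
\]
\end{lemma}

\begin{proof}
We use the interior H\"older stability of harmonic continuation, see \cite[Theorems~1.7 and~5.1]{ARRV}. Let $O$ be a bounded connected open set, $B,B'\Subset O$ be balls, and $f$ be harmonic with $\norm f_{L^2(O)}\le2$. Then $\sup_{B'}|f|\le C(\sup_B|f|)^\theta$. If $\overline\Gamma\subset O$ and $f=0$ on $\Gamma$, then also $\sup_{B'}|f|\le C\norm{\partial_\nu f}_{L^2(\Gamma)}^\theta$. Here $C\ge1$ and $\theta\in(0,\frac12]$ depend only on the geometry.

We apply these estimates to the finitely many sets $O=Q\cup Y\cup R_FQ$. Let $\norm w=1$, $s_{-1}=\norm{\partial_\nu w_0}_{L^2(\Gamma)}$ and $s_k=\sup_{B(z,1/4)}|w_k|$. Then $s_k\le Cs_{k-1}^\theta$ for $0\le k\le L$, whence $s_L\le C^2s_{-1}^{\theta^{L+1}}$. So either $s_L\le\delta$, or $s_{-1}\ge(\delta/C^2)^{\theta^{-L-1}}$. Since $s_L\le C$ in any case, we obtain
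\[
|w_L(z)|^2\le\delta^2\norm w^2+K^2\norm{\partial_\nu w_0}^2_{L^2(\Gamma)},\qquad w\in\cC,
\]
with $K=\delta^{-C^L}$, after enlarging $C$. The right-hand side is the square of an equivalent Hilbert norm on $\cC$. Let $w^*$ be the Riesz representative of $w\mapsto w_L(z)$ for this norm. It has norm at most one, and
\[
w_L(z)=\delta^2\langle w,w^*\rangle+K^2\int_\Gamma\partial_\nu w_0\,\partial_\nu w_0^* .
\]
The function $\psi=K^2\partial_\nu w_0^*$ has the required properties.
\end{proof}

For $L\ge1$, let $\cW_L$ be the set of functions on $X_n$ of the form $\sum_W\lambda_W\,e_o^TWe_o$, where $W$ runs over the words of length at most $L$ and the real constants $\lambda_W$ satisfy $\sum_W|\lambda_W|\le1$. The empty word gives $1\in\cW_L$. Since $e_oe_o^T=\frac12(S_{F_0}-S')$, we have
\begin{equation}\label{eq:product}
\cW_L\cdot\cW_{L'}\subseteq\cW_{L+L'+1}.
\end{equation}

\begin{lemma}\label{lem:words}
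For $f\in\cW_L$ and $\delta\in(0,\frac12]$ there is $\psi\in L^2(\Gamma)$ such that
\[
\norm{U_\psi-f}_{C^1(X_n)}\le\delta,\qquad\norm\psi_{L^2(\Gamma)}\le(n/\delta)^{C^L}.
\]
\end{lemma}

\begin{proof}
By convexity we may take $f=e_o^TWe_o$ with $W=S_1\cdots S_l$ and $l\le L$. For $i=0,1$, define the tuple $w^i$ by
\[
w^i_k=e_o^TS_1\cdots S_k\bu\quad(0\le k\le l),\qquad w^i_{l+1}=e_o^TWS'\bu+2if .
\]
It belongs to the space $\cC$ associated with the windows of $S_1,\dots,S_l$ followed by the interior of $E_i$. As $\cC$ is closed and independent of $\gamma$, so does $\partial_bw^i$. The energy estimate and the Poincar\'e inequality give $\norm{u_\gamma}_{H^1(\Omega)}+\norm{\partial_bu_\gamma}_{H^1(\Omega)}\le n^C$. By \eqref{eq:word}, it follows that $\norm{w^i}+\norm{\partial_bw^i}\le(nL)^C$.

On $\Gamma$ we have $\partial_\nu w_0^i=h_\gamma$, because $\gamma_o=1$. Moreover, $w^1_{l+1}(z)-w^0_{l+1}(z)=2f$. Let $\psi^0$ and $\psi^1$ be given by Lemma~\ref{lem:cont} for the two spaces, with accuracy $\frac12\delta(nL)^{-C}$. Then $\psi=\frac12(\psi^1-\psi^0)$ satisfies both estimates.
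\end{proof}

\subsection{Two crossing lines}

A \emph{line in direction} $i$ is a set of $n$ voxels whose indices differ only in the $i$-th coordinate. For $i=1,2$, let $\Pi_i$ be the matrix that replaces each entry of a vector by the $\gamma$-weighted mean over its line in direction $i$.

Fix an interior voxel $v$. Let $m_i\in[n/\kappa,\kappa n]$ be the sum of the conductivities on the line through $v$ in direction $i$. Let $b^i$ be the voxel of this line with $i$-th coordinate equal to $1$, so that $\gamma_{b^i}=1$. The two lines meet only at $v$. Hence
\[
\beta_0:=e_{b^1}^T\Pi_1\Pi_2e_{b^2}=\frac{\gamma_v}{m_1m_2},\qquad
\beta_i:=e_{b^i}^T\Pi_ie_{b^i}=\frac1{m_i},\quad i=1,2,
\]
and therefore
\begin{equation}\label{eq:cross}
\gamma_v=\frac{\beta_0}{\beta_1\beta_2}.
\end{equation}

\begin{lemma}\label{lem:beta}
For $\delta\in(0,\frac12]$ there are $L_0\le Cn^2\log(n/\delta)$ and $\tilde\beta_0,\tilde\beta_1,\tilde\beta_2\in\cW_{L_0}$ such that $\norm{\tilde\beta_i-\beta_i}_{C^1(X_n)}\le\delta$ for $i=0,1,2$.
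\end{lemma}

\begin{proof}
Fix $i\in\{1,2\}$, and let $P$ and $P'$ be the projections associated with the facets $\{x_i=0\}$ and $\{x_i=1\}$ of $Q$. Any two consecutive voxels on a line in direction $i$ form a pair for one of these facets. So $\Pi_i$ is the orthogonal projection, for $\norm\cdot_\gamma$, onto the intersection of the ranges of $P$ and $P'$. The discrete Poincar\'e inequality gives
\[
\norm\xi_\gamma^2\le Cn^2\bigl(\norm{\xi-P\xi}_\gamma^2+\norm{\xi-P'\xi}_\gamma^2\bigr)\qquad\text{if }\Pi_i\xi=0 .
\]
If also $P'\xi=\xi$, then $\norm{P\xi}_\gamma^2=\norm\xi_\gamma^2-\norm{\xi-P\xi}^2_\gamma\le(1-cn^{-2})\norm\xi^2_\gamma$. Thus the matrix $H=PP'-\Pi_i=PP'(\id-\Pi_i)$ satisfies $\norm{H^k}\le\kappa e^{-ck/n^2}$. Since $\norm{\partial_bH}\le C$, we also have $\norm{\partial_b(H^k)}\le Cke^{-ck/n^2}$.

Now $(PP')^k-\Pi_i=H^k$. Define $\tilde\beta_0,\tilde\beta_1,\tilde\beta_2$ by replacing each $\Pi_i$ with the corresponding $(PP')^k$. The required estimates then hold for some $k\le Cn^2\log(n/\delta)$.

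It remains to check that $\tilde\beta_i\in\cW_{L_0}$. Since $P_F=\frac12(\id+S_F)$, the matrix $(PP')^k$ is a convex combination of words of length at most $2k$. If $\{b,b'\}$ is a pair for $F$ and $\gamma_b=\gamma_{b'}$, then $S_Fe_b=e_{b'}$ and $e_b^TS_F=e_{b'}^T$. One can go from $o$ to $b^i$ in at most $dn$ steps through voxels touching $\partial\Omega$, where $\gamma=1$. So $e_{b^i}=We_o$ and $e_{b^i}^T=e_o^TW'$ on $X_n$, for words $W,W'$ of length at most $dn$. We may therefore take $L_0=4k+2dn$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}

If $v$ touches $\partial\Omega$, then $\gamma_v=1\in\cW_1$ and Lemma~\ref{lem:words} applies directly. Otherwise, let $\delta\le1/(2\kappa n)$ and take $\tilde\beta_i$ from Lemma~\ref{lem:beta}. For $i=1,2$, the function $\tau_i=1-n\tilde\beta_i/\kappa$ satisfies $|\tau_i|\le1-\frac12\kappa^{-2}$ and $|\partial_b\tau_i|\le Cn$. Hence $\norm{\tau_i^J}_{C^1(X_n)}\le\delta$ for some $J\le C\log(n/\delta)$. Set
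\[
f=\tilde\beta_0\prod_{i=1}^2\Bigl(\frac n\kappa\sum_{j=0}^{J-1}\tau_i^j\Bigr)=\frac{\tilde\beta_0}{\tilde\beta_1\tilde\beta_2}\,(1-\tau_1^J)(1-\tau_2^J).
\]
The $C^1(X_n)$ norm is submultiplicative, and the norms of $\beta_0$, $1/\beta_i$ and $1/\tilde\beta_i$, $i=1,2$, are at most $n^C$. By \eqref{eq:cross}, $\norm{f-\gamma_v}_{C^1(X_n)}\le n^C\delta$. This is at most $\epsilon/2$ if $\delta=\epsilon n^{-C}$ with $C$ large enough.

The function $f$ is a polynomial in $\tilde\beta_0,\tilde\beta_1,\tilde\beta_2$ of degree at most $2J$, and the moduli of its coefficients have sum at most $\Lambda=n^{CJ}$. By \eqref{eq:product}, $f/\Lambda\in\cW_L$ with
\[
L=2J(L_0+1)\le Cn^2\log^2(n/\epsilon).
\]
We apply Lemma~\ref{lem:words} to $f/\Lambda$ with accuracy $\epsilon/(2\Lambda)$, and multiply the resulting weight by $\Lambda$. This gives $\psi_v$ with $\norm{U_{\psi_v}-f}_{C^1(X_n)}\le\epsilon/2$ and
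\[
\norm{\psi_v}_{L^2(\Gamma)}\le\Lambda\,(2n\Lambda/\epsilon)^{C^L}\le\exp\exp\bigl(Cn^2\log^2(n/\epsilon)\bigr),
\]
as claimed. \qed

\appendix

\section{On the genericity of the electrodes}

\begin{lemma}\label{lem:generic}
Fix the mesh, the electrode $E_1$ and a hyperplane $H_0$ containing a flat part of $\partial\Omega$. Hypothesis~\ref{hp} holds for almost every centre and radius in $H_0\times(0,\infty)$ that define an admissible electrode $E_0\subset H_0$.
\end{lemma}

\begin{proof}
The only isometries fixing $H_0$ pointwise are $\id$ and $R_0$. So every other element of $G$ fixes only a null subset of $H_0$. The images under $G$ of $\Sigma_0$ and of the rim of $E_1$ also meet $H_0$ in a null set. Thus, for almost every $p\in H_0$, the orbit $Gp$ misses $\Sigma_0$ and the rim of $E_1$, and $gp\ne p$ for $g\notin\{\id,R_0\}$.

Fix a unit vector $e$ parallel to $H_0$. For $\rho>0$, consider the sphere in $H_0$ with centre $p+\rho e$ and radius $\rho$. Any two of these spheres meet only at $p$. Since $Gp$ is countable, all but countably many of them contain no other point of $Gp$, and the corresponding electrodes satisfy Hypothesis~\ref{hp}. The map $(p,\rho)\mapsto(p+\rho e,\rho)$ preserves the Lebesgue measure, so the lemma follows from Fubini's theorem.
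\end{proof}

\end{document}
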